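# A Pólya criterion of optimal order on spheres and projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a nonnegative function $g$ is positive definite on $\mathbb S^d$ if $-g'$ is $\frac{d+1}2$-times monotone as a function of $\tan^2(\theta/2)$. A companion criterion holds on all compact two-point homogeneous spaces. It follows that every scale mixture of Euclid's hat on $\mathbb R^d$ is strictly positive definite on $\mathbb S^d$, for every $d\ge2$ and without any support condition. We also prove the Beatson–zu Castell–Xu conjecture for all real $\lambda>0$, and Xu's more general conjecture for Jacobi polynomials.

## 1. Introduction

### Setting

Throughout, $\lambda>0$ and $\mu\ge0$ are real. For $g\in C[0,\pi]$ put

$$
R_n(\theta)=R_n^{\lambda,\mu}(\theta)=\frac{P_n^{(\lambda-\frac12,\mu-\frac12)}(\cos\theta)}{P_n^{(\lambda-\frac12,\mu-\frac12)}(1)},\qquad
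W(\theta)=\sin^{2\lambda}\tfrac\theta2\,\cos^{2\mu}\tfrac\theta2,\qquad
\hat g(n)=\int_0^\pi gR_nW\,d\theta .
$$

Let $\mathbb M^d$ be a compact connected two-point homogeneous space of dimension $d\ge2$ and diameter $\pi$. It corresponds to $\lambda=\frac{d-1}2$. The sphere $\mathbb S^d$ has $\mu=\lambda$. The real, complex, quaternionic and Cayley projective spaces have $\mu=0,\frac12,\frac32,\frac72$ respectively.

A continuous function $g$ of the geodesic distance is positive definite on $\mathbb M^d$ if and only if $\hat g(n)\ge0$ for all $n$ [Sc, Gan]. It is strictly positive definite if and only if, in addition, $\hat g(n)>0$ for infinitely many even and infinitely many odd $n$ (spheres [CMS]), or for infinitely many $n$ (projective spaces [BM]).

### Previous results

Beatson, zu Castell and Xu [BCX] proved a Pólya criterion on $\mathbb S^d$ for $d\le7$. With $k=\lceil\frac{d-1}2\rceil$, a function $g\in C^k[0,\pi]$ is positive definite if it vanishes near $\pi$, $g^{(k+1)}(0)$ is finite, and $(-1)^kg^{(k)}$ is convex. For every real $\lambda>0$ they conjectured that

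$$
\int_0^t(t-\theta)^\delta C_n^\lambda(\cos\theta)\sin^{2\lambda}\theta\,d\theta>0\ \text{ for all } n\ge0,\ t\in(0,\pi]
\quad\Longleftrightarrow\quad\delta\ge\lambda+1. \tag{1}
$$

The best later results known to me are these.

* Gneiting [Gn2] gave criteria without a support condition for $d\le7$. For $d\le3$ they cover the scale mixtures of Euclid's hat on $\mathbb R^3$.
* Xu [Xu] proved sufficiency in (1) for integer $\lambda$, which extends the criterion of [BCX] to all $d$. For other $\lambda$, and on projective spaces, he obtained the range $\delta\ge\lceil\lambda\rceil+1$. He conjectured that $\delta\ge\lambda+1$ suffices for all non-integer Jacobi parameters $\lambda,\mu>0$.
* Lu [Lu] proved that $(t-\theta)_+^{(d+1)/2}$, $0<t\le\pi$, is strictly positive definite on $\mathbb S^d$ and $\mathbb{RP}^d$ for all $d\ge2$. Feng and Ge [FG] treated $\mathbb S^2$ for small $t$.
* For odd $d$, every radial positive definite function on $\mathbb R^d$ supported in $[0,\pi]$ is positive definite on $\mathbb S^d$ [NM, FG, Lu]. This transfer principle is false in even dimensions, even for arbitrarily small supports, as shown by Ge [Ge] and by Huang and Zhang [HZ].

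### New results

Let $\mathcal M_\lambda$ be the cone of $(\lambda+1)$-times monotone functions. These are the finite functions on $(0,\infty)$ of the form

$$
G(x)=\int_{(0,\infty]}(1-x/b)_+^\lambda\,d\rho(b),\qquad \rho\ \text{a positive measure}. \tag{2}
$$

For integer $\lambda$, this means that $(-1)^jG^{(j)}$ is nonnegative, nonincreasing and convex for $0\le j\le\lambda-1$ [Wi]. The beta integral

$$
(b-x)_+^{\lambda+\kappa}=\frac1{\mathrm B(\lambda+1,\kappa)}\int_0^b(u-x)_+^\lambda(b-u)^{\kappa-1}\,du\qquad(\kappa>0) \tag{3}
$$

shows that $\mathcal M_{\lambda+\kappa}\subset\mathcal M_\lambda$.

**Theorem 1 (Pólya criterion).** *Let $g\in C[0,\pi]\cap C^1(0,\pi)$ with $g(\pi)\ge0$. Assume one of the following.*

* **(S)** *$\mu=\lambda$, and $-g'(\theta)=G(\tan^2\frac\theta2)$ with $G\in\mathcal M_\lambda$.*
* **(J)** *$\mu\ge0$ is arbitrary, and $-g'(\theta)=G(\tan^2\frac\theta4)$ with $G\in\mathcal M_\lambda$ and $G(1)=0$.*

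*Then $\hat g(n)\ge0$ for all $n$.*

*Let $\lambda=\frac{d-1}2$. Under (S), $g$ is positive definite on $\mathbb S^d$, and strictly so if and only if $g$ is not affine. Under (J), $g$ is positive definite on every $d$-dimensional projective space, and strictly so if and only if $g$ is not constant.*

**Theorem 2 (transfer from Euclidean space).** *Let $g\in C[0,\infty)\cap C^1(0,\infty)$, $g\not\equiv0$, tend to $0$ at infinity. Suppose that $x\mapsto-g'(\sqrt x)$ belongs to $\mathcal M_\lambda$. If $\mu=\lambda$, or if $g(\pi)=0$, there is $c>0$ such that*

$$\hat g(n)\ge c\,(n+1)^{-2\lambda-2}\qquad\text{for all }n\ge0 .$$

**Theorem 3 (the two conjectures).** *Let $\lambda>0$, $\mu\ge0$ and $\delta>0$, and consider*

$$\int_0^t(t-\theta)^\delta P_n^{(\lambda-\frac12,\mu-\frac12)}(\cos\theta)\,\sin^{2\lambda}\tfrac\theta2\,\cos^{2\mu}\tfrac\theta2\,d\theta .$$

*If $\delta\ge\lambda+1$, this integral is positive for all $n\ge0$ and all $t\in(0,\pi]$. If $\delta<\lambda+1$, then for each fixed $t\in(0,\pi)$ it is negative for infinitely many $n$.*

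### Comparison with earlier work

Theorem 3 proves (1) for all real $\lambda>0$, and it proves Xu's conjecture. On the complex, quaternionic and Cayley projective spaces it lowers Xu's exponent $\frac d2+1$ to $\frac{d+1}2$. It also shows that $\mathcal M_\lambda$ in Theorem 2 cannot be replaced by any $\mathcal M_{\lambda'}$ with $\lambda'<\lambda$. By Section 5, the same is true of Theorem 1.

The functions in Theorem 2 are the mixtures over $t$ of

$$H_t(\theta)=\int_\theta^\infty(1-u^2/t^2)_+^\lambda\,du .$$

For $\lambda=\frac{d-1}2$, $H_t$ is a multiple of *Euclid's hat*, the self-convolution of the indicator of a ball of diameter $t$ in $\mathbb R^d$ [Gn1]. So the transfer principle, although false in even dimensions, holds for this whole class, and on spheres it needs no support condition. For odd $d$ and $g(\pi)=0$, positive definiteness already follows from the transfer principle.

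In every dimension this class strictly contains the mixtures of Lu's truncated powers, and hence the class of [BCX, Xu]; see the end of Section 5. For example, the circular covariance model, equal to

$$\arccos(\theta/t)-(\theta/t)\sqrt{1-\theta^2/t^2}$$

for $\theta\le t$ and to $0$ otherwise, is strictly positive definite on $\mathbb S^2$ for every $t>0$.

### Method

We bound $\hat g(n)$ below by an integral of squares. Proving positivity through squares follows Gasper [Gas], and writing truncated powers as mixtures of Euclid's hat follows Gneiting [Gn1]. On spheres our building blocks are the self-convolutions of caps, which occur for example in [EI]. The proof has three steps:

1. The derivative of such a block is a truncated power in $\tan^2\frac\theta2$ (Section 2).
2. An Abel inversion that preserves positivity handles general $\mu$ (Section 3).
3. The function $(\arctan\sqrt x)^2$ is a complete Bernstein function, which allows a return to the variable $\theta^2$ (Section 5).

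## 2. A square identity

Fix $n\ge1$ and put

$$a=\lambda+\tfrac12,\qquad \sigma=\lambda+\mu+2,\qquad A_1=1-n,\qquad A_2=n+\sigma-1,$$

so that $A_1+A_2=\sigma$. Define the polynomials

$$
Q(z)={}_2F_1(A_1,A_2;a+1;z),\qquad
S(z)={}_3F_2\big(A_1,A_2,a+\tfrac12;\,a+1,\sigma;\,4z(1-z)\big).
$$

With $z=\sin^2\frac\theta2$ we have $Q(z)=R_{n-1}^{\lambda+1,\mu+1}(\theta)$. Rodrigues' formula gives

$$
\Phi_n(\theta):=\int_0^\theta R_nW=a^{-1}z^{\lambda+\frac12}(1-z)^{\mu+\frac12}Q(z). \tag{4}
$$

Since $\Phi_n(0)=\Phi_n(\pi)=0$, every absolutely continuous $g$ satisfies

$$
\hat g(n)=\int_0^\pi(-g')\,\Phi_n\,d\theta . \tag{5}
$$

The next lemma is Clausen's formula when $\mu=\lambda$. In general it is a form of the diagonal case of the product formula for Jacobi polynomials [Ko]. We prove it directly, because we also need it for $\mu>\lambda$.

**Lemma 4.** *Write $Q(z)^2=\sum q_kz^k$ and $S(z)=\sum p_kz^k$. Then $(2a+1)_k\,q_k=(\sigma)_k\,p_k$ for all $k$.*

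*Proof.* Put $e=A_1A_2$, $u=z(1-z)$, $\ell=a+1-(\sigma+1)z$, and

$$K=2(a+1)(2\sigma+1)+4e,$$
$$N_k=2k(k-1)(k-2)+3(a+\sigma+2)k(k-1)+Kk+2e(2a+1),$$
$$M_k=(k-1+2A_1)(k-1+2A_2).$$

The hypergeometric equation reads $uQ''+\ell Q'-eQ=0$. Hence $Y=Q^2$ satisfies $uY''+\ell Y'-2eY=2uQ'^2$. The operator $u\partial_z+2\ell-u'$ sends the right side to $2euY'$, so

$$u^2Y'''+3u\ell Y''+(u\ell'+2\ell^2-\ell u'-4eu)Y'-2e(2\ell-u')Y=0 .$$

The coefficient of $z^k$ in this equation gives

$$
(k+1)(k+a+1)(k+2a+1)\,q_{k+1}-N_kq_k+M_k(k+\sigma-1)\,q_{k-1}=0. \tag{6}
$$

Next let

$$L=u^2\partial_z^3+(a+\sigma+2)uu'\partial_z^2+\big((a+1)\sigma-Ku\big)\partial_z-2e(2a+1)u' .$$

From $u'^2=1-4u$ we get $(u^j)''=j(j-1)u^{j-2}-2j(2j-1)u^{j-1}$, and therefore

$$Lu^j=u'\Big[j(j+a)(j+\sigma-1)u^{j-1}-4(j+a+\tfrac12)(j+A_1)(j+A_2)u^j\Big].$$

Summing against the coefficients of the ${}_3F_2$, the terms telescope to give $LS=0$. The coefficient of $z^k$ in this equation gives

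$$
(k+1)(k+a+1)(k+\sigma)\,p_{k+1}-N_kp_k+M_k(k+2a)\,p_{k-1}=0. \tag{7}
$$

Multiply (6) by $(2a+1)_k$ and (7) by $(\sigma)_k$. Both sequences in the statement then satisfy

$$(k+1)(k+a+1)x_{k+1}-N_kx_k+M_k(k+2a)(k+\sigma-1)x_{k-1}=0,$$

with $x_{-1}=0$ and $x_0=1$. So they coincide. ∎

Let $0<r\le\pi/2$ and $\zeta=\sin^2r=4\sin^2\frac r2\,(1-\sin^2\frac r2)$. We have

$$1-\frac{\cos^2r}{\cos^2\frac\theta2}=\frac{\zeta-z}{1-z},\qquad \Phi_n\,d\theta=a^{-1}z^\lambda(1-z)^\mu Q(z)\,dz .$$

Termwise integration, with $C_0=\mathrm B(\lambda+1,\mu+1)/a$, yields

$$
\int_0^{2r}\Big(1-\frac{\cos^2r}{\cos^2\frac\theta2}\Big)^{\mu}\Phi_n\,d\theta
=\frac1a\int_0^\zeta(\zeta-z)^\mu z^\lambda Q(z)\,dz
=C_0\sin^{2\sigma-2}r\;S(\sin^2\tfrac r2). \tag{8}
$$

Put $x(\theta)=\tan^2\frac\theta2$ in case (S) and $x(\theta)=\tan^2\frac\theta4$ in case (J), and define

$$J_n(r)=\int_0^{2r}\Big(1-\frac{x(\theta)}{x(2r)}\Big)^\lambda\Phi_n(\theta)\,d\theta,\qquad 0<r\le\frac\pi2 .$$

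**Proposition 5.** *In case (S), and in case (J) with $0\le\mu<1$, there is a positive continuous function $\gamma$ on $(0,\pi/2)$, independent of $n$, such that*

$$J_n(r)\ge\gamma(r)\,R_{n-1}^{\lambda+1,\mu+1}(r)^2\qquad(n\ge1,\ 0<r<\pi/2).$$

*Proof in case (S).* Here $\sigma=2a+1$, so $S=Q^2$ by Lemma 4. Moreover

$$1-\frac{\cos^2r}{\cos^2\frac\theta2}=\sin^2r\,\Big(1-\frac{\tan^2\frac\theta2}{\tan^2r}\Big).$$

Thus (8) becomes the identity

$$
J_n(r)=C_0\sin^{2\lambda+2}r\;R_{n-1}^{\lambda+1,\lambda+1}(r)^2,\qquad 0<r\le\pi/2. \tag{9}
$$

This proves the proposition in case (S). ∎

## 3. Proof of Proposition 5 in case (J)

Write $I^\nu h(w)=\frac1{\Gamma(\nu)}\int_0^w(w-v)^{\nu-1}h(v)\,dv$, with $I^0h=h$. Recall that $I^\nu I^{\nu'}=I^{\nu+\nu'}$.

Call a function $m$ on $[0,1]$ *admissible* if $m(w)=\sum_jc_j(1-w)^{\kappa_j}$ with $\kappa_j>0$, $c_j\ge0$ and $\sum c_j<\infty$.

**Lemma 6.** *Let $h\in C[0,1)$ satisfy $I^\lambda h\ge0$ on $(0,1)$, and let $m$ be admissible. Then $I^\lambda(mh)\ge m\,I^\lambda h$ on $(0,1)$.*

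*Proof.* By uniform convergence it suffices to treat $m=(1-w)^\kappa$. For $0\le w<b<1$, the binomial series in $\frac{b-w}{1-w}\le b$ gives

$$(b-w)^{\lambda-1}(1-w)^\kappa=(1-b)^\kappa\sum_{k\ge0}\frac{(\kappa)_k}{k!}\,\frac{(b-w)^{\lambda+k-1}}{(1-w)^k}.$$

For $k\ge1$, the substitution $s=\frac{(u-w)(1-b)}{(b-w)(1-u)}$ in the beta integral gives

$$\frac{(b-w)^{\lambda+k-1}}{(1-w)^k}=\frac{(1-b)^\lambda}{\mathrm B(\lambda,k)}\int_w^b(u-w)^{\lambda-1}\frac{(b-u)^{k-1}}{(1-u)^{\lambda+k}}\,du .$$

Multiply the series by $h(w)/\Gamma(\lambda)$ and integrate over $(0,b)$. The term $k=0$ gives $m(b)I^\lambda h(b)$. Every other term is the integral of $I^\lambda h(u)$ against a positive weight, and so is nonnegative. ∎

**Lemma 7.** *Let $0\le\mu<1$, $f\in C[0,1)$, and $h\in C^1[0,1)$ with $h(0)=0$. Suppose that on $(0,1)$*

$$V(w):=\int_0^w\Big[\frac{(w-v)(1-vw)}{(1-v)^2}\Big]^\mu f(v)\,dv=I^\mu h(w)\qquad\text{and}\qquad I^\lambda h\ge0 .$$

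*Then*

$$\Gamma(1+\mu)\,I^{\lambda+1}f(b)\ge\Big(\frac{1-b}{1+b}\Big)^\mu I^\lambda h(b)\qquad(0<b<1).$$

*Proof.* If $\mu=0$, then $h=I^1f$ and equality holds. Let $0<\mu<1$.

*Step 1: Abel inversion.* Put $X(v)=v/(1-v)^2$, so that

$$X(w)-X(v)=\frac{(w-v)(1-vw)}{(1-v)^2(1-w)^2}.$$

Then $U(w):=(1-w)^{-2\mu}V(w)=\int_0^w(X(w)-X(v))^\mu f(v)\,dv$. In the variable $X$, this is $\Gamma(1+\mu)$ times the fractional integral of order $1+\mu$ of $f/X'$. Differentiate once and integrate to order $1-\mu$, both in the variable $X$. With $F=\Gamma(1+\mu)I^1f$, this gives

$$
F(v)=\frac1{\Gamma(1-\mu)}\int_0^v\frac{U'(u)\,du}{(X(v)-X(u))^{\mu}}
=\frac{(1-v)^{2\mu}}{\Gamma(1-\mu)}\int_0^v\frac{V'(u)+2\mu V(u)/(1-u)}{(v-u)^\mu(1-uv)^\mu}\,du .
$$

Insert $V=I^\mu h$ and $V'=I^\mu h'$; the latter holds because $h(0)=0$. Interchange the integrals and substitute $u=w+\xi(v-w)$. In terms of the probability measure

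$$d\beta(\xi)=\frac{\xi^{\mu-1}(1-\xi)^{-\mu}}{\Gamma(\mu)\Gamma(1-\mu)}\,d\xi\qquad\text{on }(0,1),$$

we obtain

$$F(v)=(1-v)^{2\mu}\int_0^1\!\!\int_0^v(1-uv)^{-\mu}\Big[h'(w)+\frac{2\mu h(w)}{1-u}\Big]dw\,d\beta(\xi).$$

Integrate the $h'$ term by parts in $w$, using $\partial u/\partial w=1-\xi$. Since

$$\frac2{1-u}-\frac{(1-\xi)v}{1-uv}=\frac1{1-u}\Big[1+\xi+(1-\xi)\frac{1-v}{1-uv}\Big],$$

the result is

$$
F(v)=\Big(\frac{1-v}{1+v}\Big)^\mu h(v)
+\mu\int_0^v\!\!\int_0^1\Big(\frac{(1-v)^2}{1-uv}\Big)^\mu\Big[1+\xi+(1-\xi)\frac{1-v}{1-uv}\Big]\frac{h(w)}{1-u}\,d\beta(\xi)\,dw. \tag{10}
$$

*Step 2: the kernel is admissible along dilations about $1$.* Replace the variable $w$ by $\tau=\frac{1-v}{1-w}$, so that $w=w_\tau(v):=1-\frac{1-v}\tau$. Put

$$y=1-w,\qquad \eta=1-\xi+\xi\tau,\qquad D=\eta+\tau-\eta\tau y .$$

Then $1-v=\tau y$, $1-u=\eta y$, $1-uv=yD$ and $dw=y\,d\tau/\tau$. Hence (10) reads

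$$
F(v)=\Big(\frac{1-v}{1+v}\Big)^\mu h(v)+\int_{1-v}^1(m_\tau h)\big(w_\tau(v)\big)\,d\tau, \tag{11}
$$

where

$$m_\tau(w)=\frac\mu\tau\int_0^1\Big(\frac{\tau^2y}D\Big)^\mu\Big[1+\xi+\frac{(1-\xi)\tau}D\Big]\frac{d\beta(\xi)}\eta .$$

Negative powers of $D$ are power series in $y$ with nonnegative coefficients. They converge for $|y|<2$, because $\eta\tau\le\frac12(\eta+\tau)$. Also $\eta\ge\tau$ and $D\ge\tau$, so $m_\tau\le2\tau^{-2}$ on $[0,1]$. Thus each $m_\tau$ is admissible. So is $\big(\frac{1-w}{1+w}\big)^\mu=y^\mu(2-y)^{-\mu}$.

*Step 3.* Apply $I^\lambda$ to (11) at the point $b$. By Lemma 6, the first term contributes at least $\big(\frac{1-b}{1+b}\big)^\mu I^\lambda h(b)$. By Fubini's theorem and the substitution $v=1-\tau+\tau w$, the second term contributes

$$\int_{1-b}^1\tau^\lambda\,\big[I^\lambda(m_\tau h)\big]\big(w_\tau(b)\big)\,d\tau .$$

This is nonnegative, again by Lemma 6. ∎

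*Proof of Proposition 5 in case (J).* Put $v=\tan^2\frac\theta4$ and $w=\tan^2\frac r2$. Define $f$ by $f(v)\,dv=\Phi_n(\theta)\,d\theta$. By (4), $f$ is continuous on $[0,1]$. We have

$$
1-\frac{\cos^2r}{\cos^2\frac\theta2}=\frac{4(w-v)(1-vw)}{(1+w)^2(1-v)^2},\qquad
\sin^2r=\frac{4w}{(1+w)^2},\qquad \sin^2\frac r2=\frac w{1+w}.
$$

With $\omega=2a+1=2\lambda+2$ and $C_1=4^{\lambda+1}C_0$, identity (8) becomes

$$V(w)=C_1\sum_kp_k\,w^{\sigma+k-1}(1+w)^{-\omega-k}.$$

Define $h$ by the finite sum

$$h(w)=C_1\sum_kp_k\frac{\Gamma(\sigma+k)}{\Gamma(\lambda+2+k)}\,w^{\lambda+1+k}\,{}_2F_1(\sigma+k,\omega+k;\lambda+2+k;-w).$$

Then $h\in C^1[0,1)$ and $h(0)=0$. Termwise integration shows that $I^\nu$ acts on $w^{c-1}{}_2F_1(\cdot,\cdot\,;c;-w)/\Gamma(c)$ by replacing $c$ with $c+\nu$. Now $\lambda+2+\mu=\sigma$ and $\lambda+2+\lambda=\omega$. So for $\nu=\mu$ and for $\nu=\lambda$, each ${}_2F_1$ reduces to a power of $1+w$. This gives $I^\mu h=V$ and, by Lemma 4,

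$$
I^\lambda h(w)=C_1\sum_kp_k\frac{\Gamma(\sigma+k)}{\Gamma(\omega+k)}\frac{w^{\omega+k-1}}{(1+w)^{\sigma+k}}
=C_1\frac{\Gamma(\sigma)}{\Gamma(\omega)}\,\frac{w^{\omega-1}}{(1+w)^{\sigma}}\,Q\Big(\frac w{1+w}\Big)^2\ge0 .
$$

Finally, $J_n(r)=\Gamma(\lambda+1)w^{-\lambda}I^{\lambda+1}f(w)$ and $Q(\frac w{1+w})=R_{n-1}^{\lambda+1,\mu+1}(r)$. The claim follows from Lemma 7. ∎

## 4. Proof of Theorem 1

As in [Xu], we use the relation [Sz, (4.5.4)]

$$
\cos^2\tfrac\theta2\;R_n^{\lambda,\mu+1}=\frac{(n+\mu+\frac12)R_n^{\lambda,\mu}+(n+\lambda+\frac12)R_{n+1}^{\lambda,\mu}}{2n+\lambda+\mu+1}. \tag{12}
$$

It shows that $\hat g(n)$ for the parameters $(\lambda,\mu+1)$ is a convex combination of $\hat g(n)$ and $\hat g(n+1)$ for $(\lambda,\mu)$. In case (J) we may therefore assume $\mu<1$.

The function $g$ is nonincreasing, so $g\ge0$ and $\hat g(0)\ge0$. Let $n\ge1$. In case (J), the condition $G(1)=0$ means that the measure $\rho$ in (2) is carried by $(0,1]$. So in both cases the substitution $b=x(2r)$ turns $\rho$ into a measure $\tilde\rho$ on $(0,\pi/2]$. Since $-g'$ is integrable and $\Phi_n$ is bounded, (5) and Fubini's theorem give

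$$
\hat g(n)=\int_{(0,\pi/2]}J_n(r)\,d\tilde\rho(r). \tag{13}
$$

By Proposition 5, and by continuity at $r=\pi/2$, we have $J_n\ge0$. Hence $\hat g(n)\ge0$.

*Strictness on spheres.* If $g$ is affine, $\tilde\rho$ is concentrated at $\pi/2$. Then (9) gives $\hat g(n)=0$ for all even $n\ge2$, so $g$ is not strictly positive definite. Otherwise $\tilde\rho$ gives positive mass to $(0,\pi/2)$. On that interval $\cos r\neq0$, and the three-term recurrence shows that $C_{n-1}^{\lambda+1}(\cos r)$ and $C_{n+1}^{\lambda+1}(\cos r)$ cannot both vanish. By (9) and (13), $\hat g(n)+\hat g(n+2)>0$ for all $n\ge1$. So infinitely many coefficients of each parity are positive.

*Strictness on projective spaces.* A nonconstant $g$ has $-g'(0+)=G(0+)\in(0,\infty]$. Hence it is not a polynomial in $\cos\theta$, and infinitely many $\hat g(n)$ are positive. Constants are not strictly positive definite. ∎

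## 5. Proof of Theorem 2

We use Kaluza's theorem [Ka]: if $m_j>0$ for $j\ge0$ and $m_j^2\le m_{j-1}m_{j+1}$ for $j\ge1$, then, as formal power series,

$$\frac{m_0}{\sum_{j\ge0} m_jy^j}=1-\sum_{j\ge1}e_jy^j\qquad\text{with all }e_j\ge0.$$

**Lemma 8.** *Let $\psi(x)=\int_{(0,\infty)}\frac x{x+s}\,d\nu(s)$, where $\nu\neq0$ is a positive measure with $\int\frac{d\nu(s)}{1+s}<\infty$. For every $T>0$, the function $(T-\psi)_+^\lambda$ belongs to $\mathcal M_\lambda$. It has a representation (2) in which $\rho$ has a nonzero absolutely continuous part.*

*Proof.* Consider first a function $k(x)=c+\int\frac{d\nu_1(s)}{x+s}$, finite for $x>0$, with $c\ge0$ and $\nu_1\neq0$ a positive measure on $(0,\infty)$. We claim that for each $b>0$

$$
k(x)^\lambda=\sum_{j\ge0}c_j(b-x)^j\quad(0<x\le b),\qquad c_j\ge0,\quad c_1>0. \tag{14}
$$

Indeed, $k(b-y)=\sum m_jy^j$ for $|y|<b$, where $m_j=\int(b+s)^{-j-1}d\nu_1(s)$, with $c$ added when $j=0$. By the Cauchy–Schwarz inequality, Kaluza's theorem applies. Put $E(y)=\sum_{j\ge1} e_jy^j$. From $m_j=\sum_{i=1}^je_im_{j-i}$ we get $e_j\le m_j/m_0$ and $e_1>0$. So $E$ converges on $[0,b)$, where $0\le E(y)=1-m_0/k(b-y)<1$. Expanding $k^\lambda=m_0^\lambda\sum_i\frac{(\lambda)_i}{i!}E^i$ proves (14).

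Suppose that $\psi(b)=T$ for some $b$. Then $T-\psi(x)=(b-x)k(x)$, with $c=0$ and $d\nu_1=\frac s{b+s}d\nu$. By (14),

$$(T-\psi(x))_+^\lambda=\sum_{j\ge0}c_j(b-x)_+^{\lambda+j}.$$

Formula (3) gives the required representation, and the term $j=1$ contributes a nonzero density.

Otherwise $\psi<T$ everywhere, so $\nu$ has total mass $|\nu|\le T$. Then $T-\psi=k$, with $c=T-|\nu|$ and $d\nu_1=s\,d\nu$. Since (14) holds for every $b$, the function $k^\lambda$ is completely monotone and nonconstant. By Bernstein's theorem it is a nonnegative constant plus a nonzero mixture of the functions

$$e^{-sx}=\frac{s^{\lambda+1}}{\Gamma(\lambda+1)}\int_0^\infty(u-x)_+^\lambda e^{-su}\,du\qquad(s>0).$$

This again gives the required representation. ∎

The function $(\arctan\sqrt x)^2$ has the form required in Lemma 8:

$$
(\arctan\sqrt x)^2=\int_0^1\frac x{x+u^{-2}}\cdot\frac{2\operatorname{artanh}u}u\,du . \tag{15}
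$$

To check this, integrate by parts. The right side becomes $\int_0^1\log\frac{1+x}{1+xu^2}\,\frac{du}{1-u^2}$. It vanishes at $x=0$, and its derivative is

$$\int_0^1\frac{du}{(1+x)(1+xu^2)}=\frac{\arctan\sqrt x}{\sqrt x\,(1+x)},$$

which is also the derivative of the left side.

*Proof of Theorem 2.* If $\mu=\lambda$ we work in case (S). Otherwise $g(\pi)=0$ and we work in case (J). There we may assume $\mu<1$, because (12) preserves the asserted lower bound.

Integrating (2) and using $g(\infty)=0$ gives $g=\int H_t\,d\rho_0(t)$ for a nonzero positive measure $\rho_0$ on $(0,\infty)$. If $g(\pi)=0$, then $\rho_0$ is carried by $(0,\pi]$.

Fix $t>0$, with $t\le\pi$ in case (J). We have $\theta^2=\psi(x(\theta))$, where $\psi=4(\arctan\sqrt x)^2$ in case (S) and $\psi=16(\arctan\sqrt x)^2$ in case (J). Thus

$$-H_t'(\theta)=G(x(\theta)),\qquad G=t^{-2\lambda}(t^2-\psi)_+^\lambda .$$

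By (15) and Lemma 8, $G\in\mathcal M_\lambda$, and its measure has a nonzero absolutely continuous part. In case (J) we also have $G(1)=0$, since $\psi(1)=\pi^2\ge t^2$. Now (13) and Proposition 5 give

$$\widehat{H_t}(n)\ge\int_0^{\pi/2}\phi(r)\,R_{n-1}^{\lambda+1,\mu+1}(r)^2\,dr>0\qquad(n\ge1).$$

Here $\phi\ge0$ is independent of $n$ and is not almost everywhere zero. After decreasing $\phi$, we may assume that it is bounded and has compact support in $(0,\pi/2)$.

Uniformly on that support, Darboux's formula [Sz, Theorem 8.21.8] gives

$$n^{\lambda+1}R_{n-1}^{\lambda+1,\mu+1}(r)=\alpha(r)\cos(nr+\vartheta(r))+O(1/n),$$

where $\alpha>0$ and $\vartheta$ are continuous and independent of $n$. The Riemann–Lebesgue lemma then yields

$$\liminf_{n\to\infty} n^{2\lambda+2}\widehat{H_t}(n)\ge\frac12\int\phi\,\alpha^2\,dr>0 .$$

Clearly $\widehat{H_t}(0)>0$ as well. Hence $\hat g(n)=\int\widehat{H_t}(n)\,d\rho_0(t)>0$ for every $n$, and $\liminf n^{2\lambda+2}\hat g(n)>0$ by Fatou's lemma. Together these give the stated bound. ∎

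**The earlier Pólya criteria are special cases.** Since $\sqrt x=\frac1\pi\int_0^\infty\frac x{x+s}s^{-1/2}ds$, Lemma 8 gives $(1-\sqrt x)_+^\lambda\in\mathcal M_\lambda$. Dilating and mixing, we obtain

$$
G\in\mathcal M_\lambda\ \Longrightarrow\ G(\sqrt{\,\cdot\,})\in\mathcal M_\lambda . \tag{16}
$$

So the monotonicity hypothesis of Theorem 2 holds whenever $-g'\in\mathcal M_\lambda$, that is, for all mixtures of the functions $(t-\theta)_+^{\lambda+1}$. A function satisfying the hypotheses of [BCX], extended by zero, has $-g'\in\mathcal M_{\lceil\lambda\rceil}\subset\mathcal M_\lambda$.

Theorem 2 is strictly stronger. By Fatou's lemma, every bounded nonconstant $G\in\mathcal M_\lambda$ satisfies $\liminf_{x\downarrow0}(G(0+)-G(x))/x>0$. This fails for $-H_t'$, so $H_t$ is not such a mixture.

## 6. Proof of Theorem 3

Let $g(\theta)=(t-\theta)_+^\delta$. The integral in the theorem is a positive multiple of $\hat g(n)$.

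*Sufficiency.* If $\delta\ge\lambda+1$, then $-g'\in\mathcal M_{\delta-1}\subset\mathcal M_\lambda$, and $g(\pi)=0$. By (16) and Theorem 2, $\hat g(n)>0$ for all $n$.

*Necessity.* We use the principle that a positive definite function gains smoothness away from the poles; compare [Zi]. Let $0<t<\pi$, and suppose that only finitely many $\hat g(n)$ are negative. Adding a polynomial in $\cos\theta$ to $g$, we obtain a function $g_1\sim\sum c_nR_n$ with all $c_n\ge0$.

The Poisson kernel for Jacobi series is positive [Ba]. Evaluating the Abel means at $\theta=0$ therefore gives $\sum c_ns^n\le\max|g_1|$ for $0<s<1$. Hence $\sum c_n<\infty$.

Fix $t_1\in(t,\pi)$. By [Sz, Theorem 7.32.2],

$$
|R_n(\theta)|\le C(1+n\theta)^{-\lambda}\qquad(0\le\theta\le t_1). \tag{17}
$$

In particular, $\sum c_nR_n$ converges uniformly to $g_1$ on $[0,t_1]$.

We have $R_n''+(W'/W)R_n'+\Lambda_nR_n=0$ with $\Lambda_n=n(n+\lambda+\mu)$. Choose $\theta_0>0$ with $W'\ge0$ on $(0,\theta_0]$. For $n\ge1$ the function $R_n^2+R_n'^2/\Lambda_n$ is nonincreasing there, so $R_n\le1$ on $[0,\theta_0]$. By (17), $R_n(\theta)\le\frac12$ once $n\theta\ge C'$. For small $\theta$ it follows that

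$$\frac12\sum_{n\ge C'/\theta}c_n\le\sum_nc_n\big(1-R_n(\theta)\big)=g_1(0)-g_1(\theta)=O(\theta).$$

Thus $\sum_{n\ge N}c_n=O(1/N)$.

Fix an integer $j>\lambda+1$. The formula

$$\frac{dR_n^{\lambda,\mu}}{d\cos\theta}=\frac{\Lambda_n}{2\lambda+1}R_{n-1}^{\lambda+1,\mu+1},$$

together with (17) for the shifted parameters, gives $|R_n^{(j)}|\le Cn^{j-\lambda}$ near $t$. Let $\Delta_\varepsilon$ be the forward difference with step $\varepsilon$. Summing over dyadic blocks of $n$, we get

$$|\Delta_\varepsilon^jg_1(t-\varepsilon)|\le C\sum_{n\ge1}c_nn^{-\lambda}\min\{1,(n\varepsilon)^j\}=O(\varepsilon^{\lambda+1})\qquad(\varepsilon\downarrow0).$$

On the other hand, the definition of $g_1$ gives $\Delta_\varepsilon^jg_1(t-\varepsilon)=(-1)^j\varepsilon^\delta+O(\varepsilon^j)$. Hence $\delta\ge\lambda+1$. ∎

## 7. Smooth kernels

The nonconstant functions in Theorem 1 have a corner or cusp at $\theta=0$. Smoother kernels follow by dimension hopping, as in [BC].

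**Corollary 9.** *Let $F\in C^k[-1,1]$ with $F^{(j)}(-1)\ge0$ for $0\le j<k$. Suppose that $F^{(k)}(\cos\theta)$ satisfies the hypotheses of Theorem 1 for the parameters $(\lambda+k,\mu+k)$. Then $g=F(\cos\theta)$ has $\hat g(n)\ge0$ for all $n$, for the parameters $(\lambda,\mu)$.*

*Proof.* By (4) and (5), for $n\ge1$ the coefficient $\hat g(n)$ is $2/a$ times the $(n-1)$-st coefficient of $F'(\cos\theta)$ for $(\lambda+1,\mu+1)$. Iterate this $\min(n,k)$ times. If $n\ge k$, Theorem 1 applies. If $n<k$, we reach the zeroth coefficient of $F^{(n)}(\cos\theta)$. It is nonnegative, because $F^{(k)}\ge0$ and the conditions at $-1$ give $F^{(n)}\ge0$. ∎
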